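\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\had}{\odot}
\newcommand{\conv}{\times}
\newcommand{\shu}{\otimes}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}

\begin{document}

\title{Equality of polynomial recursive sequences\\ is EXPSPACE-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We examine the cost of deciding whether two streams of rational numbers, each given by a system of polynomial recurrences, are equal. Hilbert's basis theorem makes this problem decidable, and the best published lower bound is \PSPACE-hardness. We prove that the problem is \EXPSPACE-hard, even for quadratic recurrences over the natural numbers. Hence it is not in \PSPACE, unconditionally. The construction also yields integer recurrences of degree three in $O(k)$ variables whose output is nonzero but begins with $2^{2^k}-1$ zeros. Both bounds carry over from the Hadamard product to a family of stream products that includes infiltration. Finally, we show that equality becomes undecidable when any product of this family is used together with convolution or with shuffle, although each of these products is decidable on its own.
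\end{abstract}

\section{Introduction}\label{sec:intro}

We consider \emph{polynomial recursive sequences} \cite{CMPPS20}: streams of rational numbers that are components of the solution of a system
\[
x_i(j+1)=p_i\bigl(x_1(j),\ldots,x_n(j)\bigr),\qquad x_i(0)=r_i\qquad(1\le i\le n),
\]
where the $p_i$ are polynomials. These are the sequences computed by polynomial automata over one letter, and by loops whose body is a polynomial assignment. In the language of stream calculus, they are the solutions of polynomial stream differential equations for the Hadamard product. Their basic decision problem is \emph{zeroness}: does $x_1(j)=0$ hold for all $j$? Equality of two such streams is the zeroness of their difference.

Zeroness is decidable by a method that applies to many other stream products too. One takes successive derivatives of the output polynomial until the ideal they generate stops growing, which must happen by Hilbert's basis theorem. This method leaves two questions unanswered. (1) How expensive is the problem? For convolution it is in \PSPACE. For the Hadamard product, the published bounds are \PSPACE-hardness and an Ackermannian algorithm, so that membership in \PSPACE\ has remained possible. (2) Does decidability survive when one system uses two different products?

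Our main result (Section \ref{sec:hard}) is that zeroness for the Hadamard product is \EXPSPACE-hard over the integers. The difficulty is that a polynomial recurrence has no input letters from which to read guesses, and no means of testing a number for zero. We first show (Section \ref{sec:prog}) that it can run any deterministic program with exact rational arithmetic that branches only on values known to be $0$ or $1$. Such a program can test an integer $0\le x<N^2$ for zero by computing
\begin{equation}\label{eq:lagrange}
\prod_{h=1}^{N^2-1}\Bigl(1-\frac xh\Bigr),
\end{equation}
which is $1$ for $x=0$ and $0$ otherwise. The loop over $h$ needs zero tests in its turn, but only on the two digits of $h$ in base $N$. So a constant number of new variables squares the range on which tests are available, and $O(k)$ variables reach the range $2^{2^k}$.

We then move to other products (Section \ref{sec:other}). A triangular change of coordinates transfers the lower bound to all the products that we call \emph{pointwise}. The second question has a negative answer: a pointwise product together with convolution or shuffle can simulate conjunctive grammars over one letter.

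In short, the results are these. (1) Equality of polynomial recursive sequences is \EXPSPACE-hard, and so is not in \PSPACE. (2) The number of terms on which two different sequences agree can be doubly exponential in the number of variables. (3) With two products, equality can be undecidable. We do not determine the exact complexity for the Hadamard product: no matching upper bound is proved here.

Two routine verifications are postponed to the appendix.

\bigskip
\noindent\textbf{Related work}\quad
Ascending chains of ideals were applied to polynomial dynamical systems by Novikov and Yakovenko \cite{NY99}, and to the equality of polynomial recurrences by S\'enizergues \cite{Sen07}. Benedikt, Duff, Sharad and Worrell \cite{BDSW17} prove that zeroness of polynomial automata is Ackermann-complete. Their lower bound reads the run of a nondeterministic machine from the input word, so it does not apply to one letter. The closest earlier result is the \PSPACE\ lower bound of Clemente, Donten-Bury, Mazowiecki and Pilipczuk \cite{CDMP23}, which Theorem \ref{thm:hard} improves.

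Boreale and Gorla \cite{BG21} give a single ideal-chain algorithm for a class of stream products that contains convolution, shuffle, Hadamard and infiltration, taken one at a time. Clemente \cite{Cle26} classifies the bilinear, associative and commutative products given by a polynomial product rule, and proves decidability for each of them. Our pointwise products are the members of his list whose rule contains the product of the two derivatives. For convolution, zeroness is in \PSPACE\ \cite{Cle20}; see \cite{BCNSW23} for finer bounds. Theorem \ref{thm:hard} therefore separates the complexities of the convolution and Hadamard problems.

Several ingredients of our proofs have earlier sources. Building a zero test of range $N^2$ from tests of range $N$ is the plan of Lipton's lower bound for vector addition systems \cite{Lip76}. His tests rely on nondeterminism, whereas ours are deterministic and rely on interpolation. Products like \eqref{eq:lagrange} serve as zero tests in the undecidability proof of Boiret, Pi\'orkowski and Schmude \cite{BPS18}, whose automata store polynomials and can substitute into them. We have only numbers, and must recompute the product at every test. Writing a rational recurrence as the quotient of two polynomial ones is a familiar device \cite{CMPPS20,CDMP23}. The change of coordinates in Section \ref{sec:other} is a rescaled Newton transform \cite{BHPR19}. The undecidability in Theorem \ref{thm:mixed} is obtained by a short reduction from a theorem of Je\.z and Okhotin \cite{JO10}, which does most of the work there.

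\section{Background}\label{sec:background}

\subsection{Streams and products}

A \emph{stream} is a function $\sigma:\N\to\Q$. Its \emph{derivative} is given by $\sigma'(j):=\sigma(j+1)$. Sums and scalar multiples are taken termwise. The Hadamard, convolution and shuffle products are
\[
(\sigma\had\tau)(j):=\sigma(j)\tau(j),\qquad
(\sigma\conv\tau)(j):=\sum_{i=0}^j\sigma(i)\tau(j-i),
\]
\[
(\sigma\shu\tau)(j):=\sum_{i=0}^j\binom ji\sigma(i)\tau(j-i).
\]
Convolution multiplies the ordinary generating functions $\sum_j\sigma(j)z^j$, and shuffle multiplies the exponential ones, $\sum_j\sigma(j)z^j/j!$.

For $\beta,\gamma\in\Q$ with $\gamma\ne0$, define a linear map on streams by
\begin{equation}\label{eq:T}
(T\sigma)(j):=\sum_{i=0}^j\binom ji\beta^{j-i}\gamma^i\sigma(i),
\end{equation}
where $0^0=1$. Its matrix is triangular with nonzero diagonal. So $T$ is a bijection, and it preserves the position of the first nonzero term.

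\begin{definition}[pointwise product]
The \emph{pointwise product} with parameters $(\beta,\gamma)$ is $\sigma*\tau:=T^{-1}(T\sigma\had T\tau)$.
\end{definition}

Pascal's rule gives
\begin{equation}\label{eq:Tder}
(T\sigma)(0)=\sigma(0),\qquad (T\sigma)'=T(\beta\sigma+\gamma\sigma').
\end{equation}
It follows that $(\sigma*\tau)(0)=\sigma(0)\tau(0)$ and
\[
(\sigma*\tau)'=\tfrac{\beta(\beta-1)}{\gamma}\,\sigma*\tau+\beta\,(\sigma'*\tau+\sigma*\tau')+\gamma\,\sigma'*\tau'.
\]
The parameters $(0,1)$ give the Hadamard product, and $(1,1)$ give infiltration.

\subsection{Systems of equations}

Let $\Pi$ be a set of products among those above. A \emph{$\Pi$-term} is built from variables by sums, multiplications by rational scalars, and products in $\Pi$. A \emph{$\Pi$-system} consists of equations
\[
x_i'=t_i,\qquad x_i(0)=r_i\qquad(1\le i\le n),
\]
with $\Pi$-terms $t_i$ over $x_1,\ldots,x_n$ and with $r_i\in\Q$. For each of our products, the term at position $j$ depends only on the terms of the factors at positions at most $j$. Hence every system has exactly one solution, and any finite part of it can be computed. We use the same symbol for a variable and for the stream it denotes.

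\begin{definition}[zeroness]
$\Zero(\Pi)$ is the problem of deciding, for a $\Pi$-system and one of its variables, whether that variable denotes the zero stream.
\end{definition}

A $\{\had\}$-system is a polynomial recurrence without constant terms. Constant terms would add nothing, since $e'=e$, $e(0)=1$ defines the stream $(1,1,\ldots)$. Our hard instances have bounded degree and small coefficients, so the encoding of polynomials and numbers does not matter. Hardness refers to polynomial-time many-one reductions.

\subsection{Counter machines and conjunctive grammars}

A \emph{counter machine} is a deterministic program over counters that hold natural numbers and start at $0$. It can increment a counter, decrement a positive counter, branch according to whether a counter is zero, accept, or reject. A Turing machine that works in space $S$ can be simulated with counters of magnitude $2^{O(S)}$ \cite{FMR68}, and an input word can be loaded with a constant number of instructions per letter. This gives the following standard statement, also used in \cite{Lip76}.

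\begin{fact}\label{fact:counter}
Let $L\in\EXPSPACE$. From a word $w$ one can compute in polynomial time a counter machine $C$ and a number $k\ge1$, written in unary, such that the counters of $C$ always stay below $2^{2^k}$, and $C$ accepts if and only if $w\in L$.
\end{fact}

A \emph{conjunctive grammar} over $\{a\}$ in \emph{binary normal form} has finitely many rules, of the forms
\[
A\to a\qquad\text{and}\qquad A\to B_1C_1\,\&\cdots\&\,B_mC_m\quad(m\ge1).
\]
The languages $L(A)\subseteq a^+$ are defined by induction on length. We have $a\in L(A)$ exactly when $A\to a$ is a rule. For $n\ge2$, we have $a^n\in L(A)$ exactly when some rule of the second form satisfies $a^n\in L(B_h)L(C_h)$ for all $1\le h\le m$.

Emptiness is undecidable for conjunctive grammars over one letter \cite{JO10}. Moreover, membership of the empty word is decidable, and every conjunctive grammar can be effectively put in binary normal form without changing its nonempty words \cite{Okh01}. We use these results in the following form.

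\begin{fact}\label{fact:conj}
It is undecidable whether $L(S)=\emptyset$, given a conjunctive grammar over $\{a\}$ in binary normal form and a nonterminal $S$.
\end{fact}

\section{Register programs as polynomial recurrences}\label{sec:prog}

In this section we show that a polynomial recurrence over the integers can follow, step by step, a program that has division and a restricted form of branching.

\begin{definition}[register program]\label{def:prog}
A \emph{register program} has $m$ registers, which hold rational numbers and have initial values in $\{0,1\}$, and lines $1,\ldots,L$. Line $L$ is the \emph{accepting line}: once there, the program stays there and changes nothing. Every line $\ell<L$ is one of the following.
\begin{enumerate}
\item An \emph{assignment} $r\gets s\circ t$, where $r,s,t$ are registers and $\circ\in\{+,-,\cdot\,,/\}$. Execution continues at line $\ell+1$.
\item A \emph{branch} $(r,\ell_0,\ell_1)$. Execution continues at line $\ell_0$ if $r$ holds $0$, and at line $\ell_1$ if $r$ holds $1$.
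\end{enumerate}
The run starts at line $1$. The program is \emph{safe} if its run never divides by zero and never branches on a value outside $\{0,1\}$. Its \emph{size} is $L+m$.
\end{definition}

We represent the content of a register $r$ by a numerator $n_r$ and a denominator $d_r$. For each line $\ell$ there is a variable $c_\ell$, which will be nonzero exactly when $\ell$ is the current line. We make no attempt to keep that nonzero value equal to $1$. It multiplies numerators and denominators alike, and so it does no harm.

If line $\ell$ is an assignment $r\gets s\circ t$, let
\[
(P_{\ell,r},Q_{\ell,r}):=
\begin{cases}
(n_sd_t\pm n_td_s,\ d_sd_t)&\text{for }\circ=\pm,\\
(n_sn_t,\ d_sd_t)&\text{for }\circ=\cdot\,,\\
(n_sd_t,\ d_sn_t)&\text{for }\circ=/.
\end{cases}
\]
If line $\ell$ does not assign to $r$, let $(P_{\ell,r},Q_{\ell,r}):=(n_r,d_r)$. Write $[\varphi]$ for $1$ if $\varphi$ holds and for $0$ otherwise, and put
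\[
J_{\ell,h}:=
\begin{cases}
[h=\ell+1]&\text{if line $\ell$ is an assignment},\\
[h=\ell_0]\,(d_r-n_r)+[h=\ell_1]\,n_r&\text{if line $\ell$ is the branch }(r,\ell_0,\ell_1),\\
[h=L]&\text{if }\ell=L.
\end{cases}
\]

\begin{definition}[system of a program]\label{def:sys}
The \emph{system} of a register program is the $\{\had\}$-system
\begin{equation}\label{eq:sys}
n_r'=\sum_{\ell=1}^Lc_\ell P_{\ell,r},\qquad
d_r'=\sum_{\ell=1}^Lc_\ell Q_{\ell,r},\qquad
c_h'=\sum_{\ell=1}^Lc_\ell J_{\ell,h},
\end{equation}
where $n_r(0)$ is the initial value of $r$, $d_r(0)=1$ and $c_h(0)=[h=1]$.
\end{definition}

This system has $L+2m$ variables, integer coefficients, degree at most three and initial values in $\{0,1\}$. It can be written down in polynomial time.

\begin{proposition}\label{prop:sim}
For a safe program and every $j\ge0$:
\begin{enumerate}
\item $c_\ell(j)\ne0$ if and only if the run is at line $\ell$ after $j$ steps;
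\item for every register $r$ we have $d_r(j)\ne0$, and $n_r(j)/d_r(j)$ is the content of $r$ after $j$ steps.
\end{enumerate}
In particular, $c_L$ is the zero stream if and only if the program never accepts.
\end{proposition}

\begin{proof}
Both claims hold for $j=0$. Assume them for $j$, let $\ell$ be the current line, and evaluate all polynomials at time $j$. By the first claim, each sum in \eqref{eq:sys} reduces to its $\ell$-th summand, and $c_\ell\ne0$.

We have $Q_{\ell,r}\ne0$ for every $r$. Indeed, all the denominators are nonzero, and in a division $n_t\ne0$ by safety. Hence $d_r(j+1)\ne0$ and
\[
\frac{n_r(j+1)}{d_r(j+1)}=\frac{P_{\ell,r}}{Q_{\ell,r}},
\]
which is the new content of $r$.

Next, $c_h(j+1)\neq0$ if and only if $J_{\ell,h}\ne0$. For an assignment or the accepting line, this holds exactly when $h$ is the next line. For a branch, safety leaves two cases. If $r$ holds $0$, then $n_r=0$ and $J_{\ell,h}=[h=\ell_0]\,d_r$. If $r$ holds $1$, then $n_r=d_r$ and $J_{\ell,h}=[h=\ell_1]\,d_r$. Since $d_r\ne0$, the first claim follows.
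\end{proof}

\begin{example}
Suppose the run is at a branch $(r,\ell_0,\ell_1)$ on line $\ell$, with $\ell_0\ne\ell_1$, $c_\ell=5$ and $n_r=d_r=6$. One step later $c_{\ell_1}=30$, every other $c_h$ is $0$, and $r$ is represented by the fraction $30/30$.
\end{example}

\begin{remark}
Giving up Boolean control variables is necessary for what follows. Modulo $2$, an integer recurrence in $n$ variables has at most $2^n$ states, and every state of its orbit appears among the first $2^n$. So a component that takes only the values $0$ and $1$, and vanishes for $2^n$ steps, vanishes forever.
\end{remark}

\section{The hardness of stream equality}\label{sec:hard}

A safe program cannot branch on an arbitrary number. We now show that it can still test for zero on a doubly exponential range, at a linear cost in size.

We first fix some programming conventions. Two registers hold the constants $0$ and $1$ throughout. They provide copying, and unconditional jumps as branches on a constant. A fixed arithmetic expression is evaluated with a constant number of lines and auxiliary registers.

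We also use non-recursive procedures, whose code is \emph{not} duplicated. Each procedure has private registers, including one for its argument and one for its result. Each call site has a flag register, initially $0$. A call copies the argument, sets its flag to $1$ and jumps to the procedure. The procedure ends with a sequence of branches on the flags of its call sites. As there is no recursion, exactly one of these flags is $1$, and control returns to that site. There the flag is reset and the result is copied to a register of the caller. These branches are safe, and each call site adds a constant to the size.

Fix $k\ge1$ and put $N_i:=2^{2^i}$, so that $N_0=2$ and $N_i=N_{i-1}^2$. Our programs begin by computing $N_0,\ldots,N_k$, with one addition and $k$ squarings, in registers that are never changed again. The procedure $\Test_0(x)$ returns $1-x$. For $1\le i\le k$, the procedure $\Test_i$ is Algorithm \ref{alg:test}.

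\begin{algorithm}
\caption{The procedure $\Test_i$, for $i\ge1$, with private registers $x,z,a,b$}\label{alg:test}
\begin{algorithmic}[1]
\Statex \textbf{Input:} an integer $x$ with $0\le x<N_i$
\Statex \textbf{Output:} $1$ if $x=0$, and $0$ otherwise
\State $z\gets1$;\quad $a\gets N_{i-1}-1$;\quad $b\gets N_{i-1}-1$
\Repeat
\State $z\gets z\cdot\bigl(1-x/(aN_{i-1}+b)\bigr)$\label{line:mult}
\If{$\Test_{i-1}(b)=1$}\label{line:if}
\State $a\gets a-1$;\quad $b\gets N_{i-1}-1$
\Else
\State $b\gets b-1$
\EndIf
\Until{$\Test_{i-1}(a)\cdot\Test_{i-1}(b)=1$}\label{line:until}
\State \Return $z$
\end{algorithmic}
\end{algorithm}

Each $\Test_i$ has a body of constant size with at most three call sites. Thus the initial computation and all the procedures have total size $O(k)$, plus a constant for each call site in the main program.

\begin{lemma}\label{lem:test}
Let $0\le i\le k$ and let $x$ be an integer with $0\le x<N_i$. The call $\Test_i(x)$ runs safely, terminates and returns $[x=0]$. If $i\ge1$, it takes at least $N_i-1$ steps.
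\end{lemma}

\begin{proof}
We use induction on $i$. For $i=0$ we have $x\in\{0,1\}$, and so $1-x=[x=0]$.

Let $i\ge1$ and $N:=N_{i-1}$. Calls to $\Test_{i-1}$ do not modify the registers $x,z,a,b$ of $\Test_i$. We claim that at the start of every iteration $a$ and $b$ are integers in $[0,N)$, the number $v:=aN+b$ is at least $1$, and
\begin{equation}\label{eq:inv}
z=\prod_{h=v+1}^{N^2-1}\Bigl(1-\frac xh\Bigr).
\end{equation}
At the first iteration $v=N^2-1$ and the product is empty, so the claim holds.

Suppose it holds at the start of some iteration. Line \ref{line:mult} divides by $v\ne0$ and adds the factor with $h=v$. By the induction hypothesis, the call in line \ref{line:if} safely returns $[b=0]$, and so the branch is safe. If $b=0$, then $a\ge1$ because $v\ge1$. In either case the new values of $a$ and $b$ lie in $[0,N)$ and are the two digits of $v-1$. Hence \eqref{eq:inv} holds with $v-1$ in place of $v$. By the induction hypothesis again, line \ref{line:until} safely computes $[a=0]\,[b=0]=[v-1=0]$. So the loop stops if $v-1=0$, and otherwise the claim holds at the next iteration.

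Consequently there are exactly $N^2-1=N_i-1$ iterations, and the result is the product \eqref{eq:lagrange}. If $x=0$, all its factors are $1$. If $1\le x<N^2$, the factor with $h=x$ is $0$.
\end{proof}

\begin{example}[the first two levels]
In $\Test_1$ the pair $(a,b)$ runs through $(1,1)$, $(1,0)$, $(0,1)$, and the result is $(1-x/3)(1-x/2)(1-x)$. This is a zero test on $\{0,1,2,3\}$. The procedure $\Test_2$ uses it on two digits in base $4$ to multiply fifteen factors, and obtains a zero test on $\{0,\ldots,15\}$.
\end{example}

To state the main result in a strong form, we need a normalization, which is proved in Appendix \ref{app:normal}.

\begin{lemma}\label{lem:normal}
Consider a $\{\had\}$-system of degree at most three, with integer coefficients and initial values in $\{0,1\}$, and let $x$ be one of its variables. One can compute in polynomial time:
\begin{enumerate}
\item a system of the same kind, of degree at most two, with a variable that is zero if and only if $x$ is;
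\item a system of degree at most two, with coefficients in $\N$ and initial values in $\{0,1\}$, with two variables that are equal if and only if $x$ is zero.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:hard}
$\Zero(\{\had\})$ is \EXPSPACE-hard, already for quadratic systems with integer coefficients and initial values in $\{0,1\}$. Equality of two streams is \EXPSPACE-hard even for such systems with coefficients in $\N$. Neither problem is in \PSPACE.
\end{theorem}

\begin{proof}
Let $K\in\EXPSPACE$, and apply Fact \ref{fact:counter} to the complement of $K$, which is also in \EXPSPACE. From a word $w$ we obtain $C$ and $k$ such that the counters of $C$ stay below $N_k$, and $C$ accepts if and only if $w\notin K$.

Build a register program that computes $N_0,\ldots,N_k$ and then follows $C$, with one register for each counter. Increments and decrements become assignments. A zero test on a counter $q$ becomes a call $\Test_k(q)$, followed by a branch on the result. Acceptance becomes a jump to the accepting line, and rejection becomes a line that jumps to itself. The program has size $O(|C|+k)$.

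By induction on the steps of $C$, the counter registers hold the counter values of $C$. Indeed, these values are integers in $[0,N_k)$, so Lemma \ref{lem:test} applies to every call. The program is therefore safe, and it accepts if and only if $C$ does. By Proposition \ref{prop:sim}, the variable $c_L$ of its system is zero if and only if $w\in K$. The system is computed in polynomial time, and Lemma \ref{lem:normal} brings it to the two stated forms.

Finally, \PSPACE\ is closed under polynomial-time reductions, and it is strictly contained in \EXPSPACE\ by the space hierarchy theorem.
\end{proof}

The same procedures give an explicit family of streams with a long initial run of zeros.

\begin{corollary}[late first nonzero term]\label{cor:late}
For every $k\ge1$ there is a $\{\had\}$-system with $O(k)$ variables, degree at most three, integer coefficients and initial values in $\{0,1\}$, that defines a nonzero stream whose first $2^{2^k}-1$ terms are zero.
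\end{corollary}

\begin{proof}
Take the program that computes $N_0,\ldots,N_k$, calls $\Test_k(0)$ and then accepts. By Lemma \ref{lem:test} it is safe, and it accepts after at least $N_k-1$ steps. Apply Proposition \ref{prop:sim} to $c_L$.
\end{proof}

\begin{remark}
The ideal-chain algorithm of \cite{BG21} examines one term of the stream per iteration, and answers negatively only when it meets a nonzero term. On the systems of Corollary \ref{cor:late} it therefore performs doubly exponentially many iterations, however the ideal membership tests are implemented.
\end{remark}

\section{Other products and their combinations}\label{sec:other}

We now extend the lower bounds to all pointwise products, and then allow a second product in the equations.

\subsection{Pointwise products}

The map $T$ of \eqref{eq:T} turns a pointwise product into the Hadamard product. It also respects convolution and shuffle, up to a fixed factor that a system can define. This gives the following transfer result, whose proof is in Appendix \ref{app:transfer}.

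\begin{proposition}\label{prop:transfer}
Let $*$ be a pointwise product and let $\Pi\subseteq\{\conv,\shu\}$. From a $(\{\had\}\cup\Pi)$-system in $x_1,\ldots,x_n$ one can compute in polynomial time a $(\{*\}\cup\Pi)$-system, in $y_1,\ldots,y_n$ and three further variables, such that $Ty_i=x_i$ for all $i$.
\end{proposition}

\begin{corollary}\label{cor:pointwise}
For every pointwise product $*$, and in particular for infiltration, $\Zero(\{*\})$ is \EXPSPACE-hard. Moreover, $\{*\}$-systems with $O(k)$ variables define nonzero streams that begin with $2^{2^k}-1$ zeros.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop:transfer}, with $\Pi=\emptyset$, to the systems of Theorem \ref{thm:hard} and Corollary \ref{cor:late}. The map $T$ preserves zeroness and the position of the first nonzero term.
\end{proof}

\subsection{Two products in one system}

On streams with nonnegative terms, the Hadamard product intersects supports, while convolution and shuffle both add them. These are the two operations of a conjunctive grammar over one letter.

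\begin{theorem}\label{thm:mixed}
Let $*$ be a pointwise product and let $\pi\in\{\conv,\shu\}$. Then $\Zero(\{*,\pi\})$ is undecidable.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:transfer}, it is enough to treat $*=\had$. Take a conjunctive grammar over $\{a\}$ in binary normal form. For every nonterminal $A$, introduce a variable $x_A$ with
\[
x_A(0)=[A\to a\text{ is a rule}],\qquad
x_A'=\sum\,(x_{B_1}\mathbin{\pi}x_{C_1})\had\cdots\had(x_{B_m}\mathbin{\pi}x_{C_m}).
\]
The sum ranges over the rules $A\to B_1C_1\,\&\cdots\&\,B_mC_m$, and an empty sum stands for $0\,x_A$. All terms of the solution are natural numbers. We show by induction on $j$ that
\[
x_A(j)>0\quad\text{if and only if}\quad a^{j+1}\in L(A).
\]
For $j=0$ this is the initial condition. Assume it for all positions up to $j$. For either choice of $\pi$, the number $(x_B\mathbin{\pi}x_C)(j)$ is a combination, with positive coefficients, of the products $x_B(i)\,x_C(j-i)$ for $0\le i\le j$. So it is positive exactly when $a^{i+1}\in L(B)$ and $a^{j-i+1}\in L(C)$ for some such $i$, that is, when $a^{j+2}\in L(B)L(C)$. Hence $x_A(j+1)>0$ exactly when some rule for $A$ has $a^{j+2}\in L(B_h)L(C_h)$ for all $h$. This is the definition of $a^{j+2}\in L(A)$.

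Thus $x_S$ is zero if and only if $L(S)=\emptyset$, and Fact \ref{fact:conj} applies.
\end{proof}

\begin{remark}
Hilbert's basis theorem still says something about these systems. Fix the shape of the equations, and regard the scalars and the initial values as indeterminates. Every term $x_1(j)$ is then a polynomial in these indeterminates, and the ideal generated by all the terms is generated by the first $b$ of them, for some $b$. So the first $b$ terms decide zeroness for all systems of that shape. By Theorem \ref{thm:mixed}, no such $b$ can be computed from the shape.
\end{remark}

\section{Conclusion}

We have proved that equality of polynomial recursive sequences over the integers is \EXPSPACE-hard, which rules out a \PSPACE\ algorithm. The proof runs rational programs inside integer recurrences, and builds zero tests of doubly exponential range by nested interpolation. The bound holds for every pointwise product, and adding convolution or shuffle makes equality undecidable.

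Two questions are left unanswered. The first is whether zeroness for the Hadamard product over $\Q$ belongs to \EXPSPACE. The second is whether zeroness is decidable for convolution together with shuffle, or for Hadamard together with infiltration. The argument of Theorem \ref{thm:mixed} needs one product that intersects supports and one that adds them, and neither of these pairs supplies both.

\appendix
\section{Deferred proofs}

\subsection{Proofs of Section \ref{sec:hard}}\label{app:normal}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Let the system be $x_i'=p_i$, $x_i(0)=r_i$. Recall that the $p_i$ have no constant term.

(1) Use variables $u_i$, $y_i$ and $y_{ih}$. Obtain $\tilde p_i$ from $p_i$ by replacing every monomial $x_f$, $x_fx_g$ or $x_fx_gx_h$ with $y_f$, $y_{fg}$ or $y_{fg}y_h$, respectively. Consider the quadratic system
\[
u_i'=\tilde p_i,\qquad y_i'=u_i,\qquad y_{ih}'=u_iu_h,
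\]
where $u_i(0)=r_i$ and all the $y$-variables start at $0$. Suppose that at time $2j$ we have $u_i=x_i(j)$ and that all the $y$-variables are $0$, as is the case for $j=0$. At time $2j+1$ we then have $u_i=0$, $y_i=x_i(j)$ and $y_{ih}=x_i(j)x_h(j)$. At time $2j+2$ we have $u_i=x_i(j+1)$, and the $y$-variables are $0$ again. By induction, $u_i=(x_i(0),0,x_i(1),0,\ldots)$, which is zero if and only if $x_i$ is.

(2) By the first part we may assume that the system is quadratic. Introduce variables $x_i^+$ and $x_i^-$, and separate positive from negative coefficients to write
\[
p_i(x_1^+-x_1^-,\ldots,x_n^+-x_n^-)=p_i^+-p_i^-,
\]
where $p_i^+$ and $p_i^-$ have coefficients in $\N$. Each monomial of $p_i$ produces at most four monomials. Take the equations $(x_i^\pm)'=p_i^\pm$, with $x_i^+(0)=r_i$ and $x_i^-(0)=0$. The streams $x_i^+-x_i^-$ solve the original system, and so they equal the $x_i$. Hence $x_i$ is zero if and only if $x_i^+=x_i^-$.
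\end{proof}

\subsection{Proofs of Section \ref{sec:other}}\label{app:transfer}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
Let $(\beta,\gamma)$ be the parameters of $*$, and put $\lambda:=\beta/\gamma$. The equations
\[
e'=\lambda e,\quad e(0)=1,\qquad u'=v,\quad u(0)=1,\qquad v'=0\,v,\quad v(0)=\lambda
\]
use no product. They define $e=(1,\lambda,\lambda^2,\ldots)$ and $u=(1,\lambda,0,0,\ldots)$. We claim that
\begin{equation}\label{eq:three}
\begin{gathered}
T(\sigma*\tau)=T\sigma\had T\tau,\\
T(\sigma\shu\tau\shu e)=T\sigma\shu T\tau,\qquad
T(\sigma\conv\tau\conv u)=T\sigma\conv T\tau.
\end{gathered}
\end{equation}
The first identity is the definition of $*$.

For the second, let $E_\sigma$ be the exponential generating function of $\sigma$. By \eqref{eq:T} we have $E_{T\sigma}(z)=\exp(\beta z)E_\sigma(\gamma z)$. Also $E_e(\gamma z)=\exp(\beta z)$. So both sides have the exponential generating function $\exp(2\beta z)E_\sigma(\gamma z)E_\tau(\gamma z)$.

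For the third, let $G_\sigma$ be the ordinary generating function of $\sigma$, and put $w:=\gamma z/(1-\beta z)$. From $\sum_{j\ge i}\binom ji\beta^{j-i}z^j=z^i/(1-\beta z)^{i+1}$ we get $G_{T\sigma}(z)=G_\sigma(w)/(1-\beta z)$. Also $G_u(w)=1+\lambda w=1/(1-\beta z)$. So both sides have the ordinary generating function $G_\sigma(w)G_\tau(w)/(1-\beta z)^2$.

Now translate each term $t$ into a term $t^\flat$. The translation commutes with sums and scalar multiples, and
\[
x_i^\flat:=y_i,\qquad (s\had t)^\flat:=s^\flat*t^\flat,
\]
\[
(s\shu t)^\flat:=s^\flat\shu t^\flat\shu e,\qquad
(s\conv t)^\flat:=s^\flat\conv t^\flat\conv u.
\]
It increases sizes by a constant factor, and it uses $\shu$ or $\conv$ only if $t$ does. By \eqref{eq:three} and induction on $t$, we have $T(t^\flat(y_1,\ldots,y_n))=t(Ty_1,\ldots,Ty_n)$ for all streams $y_1,\ldots,y_n$.

Given the system $x_i'=t_i$, $x_i(0)=r_i$, take the equations for $e,u,v$ together with
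\[
y_i'=\gamma^{-1}\bigl(t_i^\flat-\beta y_i\bigr),\qquad y_i(0)=r_i.
\]
By \eqref{eq:Tder}, their solution satisfies $(Ty_i)(0)=r_i$ and
\[
(Ty_i)'=T(\beta y_i+\gamma y_i')=T(t_i^\flat)=t_i(Ty_1,\ldots,Ty_n).
\]
So the streams $Ty_i$ solve the given system, and $Ty_i=x_i$ by uniqueness.
\end{proof}

\end{document}
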